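\documentclass[11pt]{amsart}
\usepackage{amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\HH}{\operatorname{HH}}
\newcommand{\age}{\operatorname{age}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\Hd}{\mathbf{H}}
\newcommand{\Horb}{\mathbf{H}_{\mathrm{orb}}}
\newcommand{\one}{\mathbf{1}}

\title[Invariance of Hochschild cohomology]
{Invariance of Hochschild cohomology\\ under a $K$-equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
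We prove that $K$-equivalent complex projective manifolds have isomorphic
Hochschild cohomology groups, in every dimension and with every
pluricanonical twist. The argument extends to Gorenstein orbifolds and gives
a McKay correspondence for the cohomology of polyvector fields.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

\subsection{Statement of the main results}

Let $X$ and $X'$ be complex projective manifolds of dimension $n$. A
birational map $f:X\dashrightarrow X'$ is a \emph{$K$-equivalence} if it is
resolved by birational morphisms $\phi:W\to X$ and $\phi':W\to X'$ from a
projective manifold, with $\phi^*\omega_X\cong\phi'^*\omega_{X'}$. According
to the conjecture of Bondal--Orlov and Kawamata \cite{BO,Ka}, the derived
categories of $X$ and $X'$ should then be equivalent. An equivalence would
identify the groups
\begin{equation}\label{e:hkr}
\HH^k(X,\omega_X^m):=\operatorname{Ext}^k_{X\times X}
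(\Delta_*\OO_X,\Delta_*\omega_X^m)
\cong\bigoplus_{a+q=k}H^q(X,\Lambda^aT_X\otimes\omega_X^m)
\end{equation}
with those of $X'$; see \cite{Or,Sw}. For $m=1$ these groups are determined
by the Hodge numbers, whose invariance is classical. For $m=0$ they form the
Hochschild cohomology. Our first result establishes the predicted invariance
for all $m$, and for each summand separately.

\begin{theorem}\label{t:main}
Let $X$ and $X'$ be $K$-equivalent complex projective manifolds. Then
\[
H^q(X,\Lambda^aT_X\otimes\omega_X^m)\cong
H^q(X',\Lambda^aT_{X'}\otimes\omega_{X'}^m)
\]
for all $a,q\ge0$ and $m\in\Z$. In particular
$\HH^k(X)\cong\HH^k(X')$ for all $k$.
\end{theorem}

We prove a more precise statement, for orbifolds. Here an \emph{orbifold} is
a connected smooth proper Deligne--Mumford stack $X$ over $\C$ with trivial
generic stabilizer and projective coarse space $|X|$. It is \emph{Gorenstein}
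if the stabilizers act on the tangent spaces with determinant one. In that
case $\omega_X$ descends to the dualizing line bundle of $|X|$, and
$K$-equivalence is defined as above by means of the coarse spaces. For a line
bundle $L$ on $|X|$ put
\[
\Horb^{p,q,m}(X,L):=\bigoplus_{Y}
H^{q-\age Y}\bigl(Y,\Omega_Y^{p-\age Y}\otimes L^m\bigr),
\]
where $Y$ runs over the connected components of the inertia stack $IX$. For a
manifold this is $H^q(X,\Omega_X^p\otimes L^m)$. The sum $\Horb(X,L)$ over
all $p,q,m$ is a trigraded module over
\begin{equation}\label{e:R}
R:=\Bigl(\bigoplus_{q\ge0,\ m\in\Z}H^q(|X|,L^m)\Bigr)[c],
\end{equation}
where $c$ acts by cup product with $c_1(L)$. Since $|X|$ has rational
singularities, $R$ does not change if $|X|$ is replaced by a resolution.

\begin{theorem}\label{t:module}
Let $X$ and $X'$ be $K$-equivalent Gorenstein orbifolds. Let $L$ and $L'$ be
line bundles on $|X|$ and $|X'|$, and fix an isomorphism
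$\phi^*L\cong\phi'^*L'$. Then
\[
\Horb(X,L)\cong\Horb(X',L')
\]
as trigraded $R$-modules. If $X$ and $X'$ are manifolds, the isomorphism can
be chosen to preserve the Serre duality pairing.
\end{theorem}

Theorem~\ref{t:main} is the case of manifolds with $L=\omega_X$, because
$\Lambda^aT_X\cong\Omega_X^{n-a}\otimes\omega_X^{-1}$. In this case $R$
contains the canonical and the anticanonical ring.

The isomorphism of Theorem~\ref{t:module} involves choices. In the degrees
which govern deformations there is a canonical one, given by the graph
correspondence $\F:=\phi'_*\phi^*$.

\begin{theorem}\label{t:graph}
In the situation of Theorem~\ref{t:module}, let $X$ and $X'$ be manifolds. If
$p$ or $q$ belongs to $\{0,1,n-1,n\}$, then
\[
\F:H^q(X,\Omega_X^p\otimes L^m)\longrightarrow
H^q(X',\Omega_{X'}^p\otimes L'^m)
\]
is an isomorphism. In particular $\F$ identifies $H^q(X,T_X)$ with
$H^q(X',T_{X'})$ for all $q$, and $\HH^k(X)$ with $\HH^k(X')$ for $k\le3$.
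\end{theorem}

\subsection{Outline of the contents}

In Section~1 we attach numerical invariants to the Hodge cohomology of a
smooth stack with coefficients in the powers of $L$. They count
indecomposable summands. Hence they determine the module, and they satisfy
the usual blow-up relation.

In Section~2 we integrate Batyrev's weight function against these invariants,
and show that the integral is unchanged by blow-ups and root constructions.
Both statements reduce to a linear local model, where they become identities
between sums over lattice points. Section~3 connects $X$ to $X'$ by such
operations, through models which all carry $L$, and proves
Theorems~\ref{t:main} and~\ref{t:module}.

Section~4 treats the graph correspondence and first order deformations.
Section~5 makes the McKay correspondence explicit. Two algebraic lemmas are
proved in the appendix.

\subsection{Some remarks on the $K$-equivalence conjectures}

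The invariance of Hodge numbers is due to Kontsevich, following Batyrev; see
\cite{DL,Wa}. For orbifolds it was proved in \cite{LP,Ya}. With a twist by
$L$, the alternating sums over $q$ are controlled by elliptic and motivic
Chern classes \cite{BL,BSY}. The individual groups are not determined by
these data, since they jump in smooth families. For instance, $h^1(T)$ is $0$
on $\PP^1\times\PP^1$ and $1$ on the Hirzebruch surface $\mathbb F_2$.

The invariance of \eqref{e:hkr} was known wherever the derived equivalence is
known, for example for threefolds and standard flops \cite{BO,Br,Ka}. If $X$
and $X'$ are crepant resolutions of a single variety, the equality of
dimensions can also be extracted from motivic integration and Saito's
decomposition theorem, and may be familiar to experts. We assume neither a
common contraction nor a decomposition into flops.

Our weight function is taken from \cite{Ba}. The use of weak factorization to
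prove the invariance of such sums goes back to Veys \cite{Ve} and
Borisov--Libgober \cite{BL}, and the role of the blow-up relation to Bittner
\cite{Bi}. We apply these ideas to the Krull--Schmidt multiplicities of
coherent cohomology.

Two stronger predictions are not proved here. We do not show that the
isomorphism of Theorem~\ref{t:main} can be made multiplicative. Also, Wang
\cite{Wa} conjectured that $K$-equivalent manifolds have canonically
isomorphic local moduli spaces, and we obtain this only to first order
(Corollary~\ref{c:def}).

\section{Hodge cohomology with coefficients}

\subsection{Numerical invariants of modules}

Fix a projective variety $S$ and a line bundle $L$ on it, and define $R$ by
\eqref{e:R} with $S$ in place of $|X|$. The summand $H^q(S,L^m)$ has degree
$(0,q,m)$, and $c$ has degree $(1,1,0)$.

In this section and the next, a \emph{stack} is a smooth proper
Deligne--Mumford stack over $\C$ with a morphism to $S$. It may be
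disconnected and may have generic stabilizers. For a stack $Y$ put
\[
\Hd(Y):=\bigoplus_{p,q,m}H^q(Y,\Omega_Y^p\otimes L^m).
\]
This is an $R$-module by pullback and cup product.

Call an $R$-module \emph{admissible} if it is graded by $\Q\times\Q\times\Z$,
its graded pieces are finite dimensional, and only finitely many pairs
$(p,q)$ occur. Homomorphisms are required to preserve the grading. For
$u\in\Q$ define $M\langle u\rangle^{p,q,m}:=M^{p-u,q-u,m}$. Let $\Z[t^\Q]$ be
the group ring of $\Q$, and embed it in the field
$\mathbb K:=\bigcup_N\Q(\!(t^{-1/N})\!)$.

\begin{lemma}\label{l:KS}
There is a set of functions $e$, from isomorphism classes of admissible
modules to $\Z[t^\Q]$, such that
\begin{equation}\label{e:add}
e(M\oplus M')=e(M)+e(M'),\qquad e(M\langle u\rangle)=t^ue(M),
\end{equation}
and such that $M\cong M'$ whenever $e(M)=e(M')$ for all $e$ in the set.
\end{lemma}

The proof is in the appendix. From now on we fix one such function and
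abbreviate $e(Y):=e(\Hd(Y))$.

\subsection{Three geometric relations}

On a stack of pure dimension $d$, cup product and integration give the Serre
pairing. It is perfect between the degrees $(p,q,m)$ and $(d-p,d-q,-m)$. For
a birational morphism $\sigma$ of stacks, let $\sigma_*$ be the adjoint of
$\sigma^*$. It is $R$-linear, and
\begin{equation}\label{e:split}
\sigma_*\sigma^*=1.
\end{equation}

\begin{lemma}\label{l:rel}
Let $Y$ be a stack.
\begin{enumerate}
\item[(i)] If $N$ is a vector bundle of rank $r$ on $Y$, then
\[
e(\PP(N))=(1+t+\dots+t^{r-1})\,e(Y).
\]
\item[(ii)] Let $\sigma:\tilde Y\to Y$ be the blow-up of a smooth closed
substack $B$, with exceptional divisor $E$. Pullback gives a split exact
sequence of $R$-modules
\begin{equation}\label{e:MV}
0\to\Hd(Y)\to\Hd(\tilde Y)\oplus\Hd(B)\to\Hd(E)\to0.
\end{equation}
Hence $e(\tilde Y)-e(E)=e(Y)-e(B)$.
\item[(iii)] If $\rho:Y'\to Y$ is a $\mu_r$-gerbe, or the $r$-th root stack
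along a smooth divisor, then $e(Y')=e(Y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $\pi:\PP(N)\to Y$ be the projection. The powers of
$c_1(\OO(1))\in H^1(\Omega^1)$ define a morphism
\[
\bigoplus_{i=0}^{r-1}\Omega_Y^{p-i}[-i]\longrightarrow
\mathbf R\pi_*\Omega^p_{\PP(N)}.
\]
It is an isomorphism, as one checks on \'etale charts trivializing $N$.
Tensor with $L^m$ and take cohomology. The resulting isomorphism
$\bigoplus_i\Hd(Y)\langle i\rangle\to\Hd(\PP(N))$ is given by cup products,
so it is $R$-linear.

(ii) A component of $Y$ contained in $B$ has empty blow-up, and the assertion
is trivial for it. So assume that $\sigma$ is birational. Write $i:B\to Y$
and $\pi:E\to B$. The square of pullback maps
\[
\begin{array}{ccc}
\Omega_Y^p&\longrightarrow&\mathbf R\sigma_*\Omega^p_{\tilde Y}\\
\downarrow&&\downarrow\\
i_*\Omega_B^p&\longrightarrow&i_*\mathbf R\pi_*\Omega_E^p
\end{array}
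\]
is homotopy cartesian. For smooth varieties this is the blow-up formula for
differential forms \cite{Gr,GN}, and the assertion is \'etale local on $Y$.
Tensoring with $L^m$ gives a long exact sequence. By \eqref{e:split} its
first map is split injective over $R$, and \eqref{e:MV} follows.

(iii) The functor $\rho_*$ is exact on coherent sheaves, and locally takes
$\mu_r$-invariants. For a gerbe it is clear that
$\rho_*\Omega^p_{Y'}=\Omega^p_Y$. For a root $x=y^r$ the same equality holds,
because the invariant forms in $\C[y]\,dy$ are those in $\C[x]\,dx$. Thus
$\rho^*:\Hd(Y)\to\Hd(Y')$ is an isomorphism.
\end{proof}

\subsection{Integration}

Call a $\mathbb K$-valued function on the closed points of a stack $Y$
\emph{elementary} if it is a finite sum $\sum c_Z\one_Z$, where the $Z$ are
smooth closed substacks. Set
\[
\int_Y\sum c_Z\one_Z:=\sum c_Z\,e(Z).
\]
This is well defined. Indeed $e$ is additive over connected components, and
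the indicator functions of distinct irreducible closed subsets are linearly
independent.

\section{Weighted pairs and local models}

\subsection{The weight function}

A \emph{weighted pair} $(W,D)$ consists of a stack $W$, a divisor
$D=\sum D_j$ with normal crossings and with each $D_j$ smooth, and weights
$a_j\in\Q_{>0}$. Its \emph{log canonical divisor} is $K_W+\sum(1-a_j)D_j$.

For $\theta\in\Q/\Z$ and $a\in\Q_{>0}$ define
\begin{equation}\label{e:s}
s(\theta,a):=\sum_{u>0,\ u+\theta\in\Z}t^{-au}\in\mathbb K.
\end{equation}
If $\theta$ is represented in $[0,1)$, then $s(\theta,a)=t^{a\theta}/(t^a-1)$.

A point of $IW$ is a pair $(x,g)$, with $g$ in the stabilizer of $x$. On an
\'etale chart choose coordinates at $x$ which are eigenfunctions of $g$ and
which include equations for the $D_j$ through $x$. They exist because the
ideals of the $D_j$ are $g$-stable. Let $g$ act on the $i$-th tangent
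direction by $e^{2\pi\sqrt{-1}\theta_i}$, with $0\le\theta_i<1$. We call
$\theta_i$ the \emph{angle} of this direction, so that
$\age(x,g)=\sum\theta_i$. Its \emph{weight} $a_i$ is the weight of the
corresponding $D_j$ if there is one, and $1$ otherwise. Put
\begin{equation}\label{e:wt}
\begin{split}
\wt(x,g)&:=\prod_i(t-1)\,s(\theta_i,a_i)\\
&\phantom{:}=t^{\age(x,g)}\prod_{j:\,x\in D_j}
t^{(a_j-1)\theta_j}\,\frac{t-1}{t^{a_j}-1}.
\end{split}
\end{equation}
In the second line $\theta_j$ is the angle of $g$ on the fibre of $\OO(D_j)$.
This line shows that $\wt$ is independent of the coordinates, and that a
divisor of weight $1$ has no effect on it.

On a connected component $Y$ of $IW$, the age and the $\theta_j$ are
constant. If $\theta_j\ne0$, then all of $Y$ maps into $D_j$. The $D_j$ with
$\theta_j=0$ cut out smooth divisors with normal crossings on $Y$. Therefore
\begin{equation}\label{e:elem}
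\wt|_Y=\text{constant}\cdot\prod_{j:\,\theta_j=0}
\Bigl(1+\Bigl(\frac{t-1}{t^{a_j}-1}-1\Bigr)\one_{D_j}\Bigr).
\end{equation}
This is a linear combination of the indicator functions of the intersections
of these divisors, which we call the \emph{closed strata} of $Y$. Thus $\wt$
is elementary, and we may define
\[
\mathscr E(W,D):=\int_{IW}\wt.
\]
For a Gorenstein orbifold $X$, with $S=|X|$, equation \eqref{e:add} gives
\begin{equation}\label{e:start}
\mathscr E(X,\emptyset)=\sum_Yt^{\age Y}e(Y)=e\bigl(\Horb(X,L)\bigr).
\end{equation}

\subsection{The linear model}

Let $g$ act diagonally on $\C^r$ with angles $\theta_1,\dots,\theta_r$, and
give the coordinate hyperplanes weights $a_1,\dots,a_r$. Blow up the origin.
The strict transforms keep their weights, and the exceptional divisor
$\PP^{r-1}$ receives the weight $a_0:=a_1+\dots+a_r$.

For a nonempty subset $J\subset\{1,\dots,r\}$, let
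$O_J\cong(\C^*)^{|J|-1}$ be the set of points of $\PP^{r-1}$ whose nonzero
coordinates are those indexed by $J$. The fixed locus of $g$ in $\PP^{r-1}$
is the union of those $O_J$ for which the $\theta_i$, $i\in J$, have a common
value $\theta_J$. The weight function is constant on each of them.

\begin{lemma}\label{l:local}
With the sum taken over these subsets $J$,
\[
\sum_J(t-1)^{|J|-1}\wt(O_J)=\prod_{i=1}^r(t-1)\,s(\theta_i,a_i).
\]
\end{lemma}

\begin{proof}
At a point of $O_J$, the direction normal to $\PP^{r-1}$ has angle $\theta_J$
and weight $a_0$. For each $i\notin J$ there is a direction of angle
$\theta_i-\theta_J$ and weight $a_i$. The remaining $|J|-1$ directions have
angle $0$ and weight $1$, and contribute the factor $1$. After division by
$(t-1)^r$ the claim is therefore
\begin{equation}\label{e:lattice}
\sum_Js(\theta_J,a_0)\prod_{i\notin J}s(\theta_i-\theta_J,a_i)
=\prod_{i=1}^rs(\theta_i,a_i).
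\end{equation}
The right side is the sum of $t^{-\sum a_iu_i}$ over all $(u_1,\dots,u_r)$
with $u_i>0$ and $u_i+\theta_i\in\Z$. Given such a vector, put
\[
u_0=\min_iu_i,\qquad J=\{i:u_i=u_0\},\qquad v_i=u_i-u_0\quad(i\notin J).
\]
Then $\theta_i$ is constant on $J$, and
\[
u_0>0,\quad u_0+\theta_J\in\Z,\qquad v_i>0,\quad v_i+\theta_i-\theta_J\in\Z.
\]
Conversely, any such data $(J,u_0,(v_i))$ come from exactly one vector. Since
$\sum a_iu_i=a_0u_0+\sum_{i\notin J}a_iv_i$, this proves \eqref{e:lattice}.
\end{proof}

\subsection{Invariance under blow-ups}

Let $B\subset W$ be a connected smooth closed substack of codimension
$r\ge1$ having normal crossings with $D$. Each $D_j$ either contains $B$ or is
transverse to it. Let $\tilde W$ be the blow-up of $B$. Let $\tilde D$ consist
of the strict transforms of the $D_j$, with their old weights, and of the
exceptional divisor $E$, with the positive weight
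\[
a_0=r+\sum_{j:\,D_j\supset B}(a_j-1).
\]
We call this an \emph{admissible blow-up}. It is crepant, in the sense that
the log canonical divisor of $(\tilde W,\tilde D)$ is the pullback of that of
$(W,D)$.

\begin{proposition}\label{p:blow}
$\mathscr E(\tilde W,\tilde D)=\mathscr E(W,D)$.
\end{proposition}

\begin{proof}
If $r=1$, neither the stack nor the weight function changes. Let $r\ge2$. Fix
a component $Y$ of $IW$, and let $C\subset Y$ be the inverse image of $B$. It
is a union of components of $IB$. On $C$ the normal bundle of $B$ splits into
eigenbundles $N_\theta$, and $N_0$ is the normal bundle of $C$ in $Y$. The
inverse image of $Y$ in $I\tilde W$ is
\[
\operatorname{Bl}_CY\ \sqcup\ \bigsqcup_{\theta\ne0}\PP(N_\theta),
\]
and its part over $C$ is $\bigsqcup_\theta\PP(N_\theta)$, including
$\theta=0$. We compare the integrals away from $C$ and over $C$ separately.

Write $\wt|_Y=\sum c_Z\one_Z$ as a sum over closed strata. The
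eigencoordinates may be chosen so that $B$ is also a coordinate subspace.
Hence each $Z\cap C$ is smooth, and the strict transform $\tilde Z$ is the
blow-up of $Z$ along it. Away from $C$ the two weight functions agree. Their
restrictions, extended by zero, are
\[
\sum c_Z(\one_Z-\one_{Z\cap C})\qquad\text{and}\qquad
\sum c_Z(\one_{\tilde Z}-\one_{\tilde Z\cap E}).
\]
These have the same integral by Lemma~\ref{l:rel}(ii).

Now let $C_0$ be a component of $C$. The angles and weights
$(\theta_i,a_i)_{i=1}^r$ of the directions normal to $B$ are constant on
$C_0$, and $a_0=\sum_{i=1}^ra_i$. Let $\tau$ be the product of the factors in
\eqref{e:wt} which belong to the directions tangent to $B$. This is the
weight function of $B$ with the divisors cut out by the transverse $D_j$, so
it is elementary. We have
\begin{equation}\label{e:down}
\wt|_{C_0}=\tau\cdot\prod_{i=1}^r(t-1)\,s(\theta_i,a_i).
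\end{equation}
On $\bigsqcup_\theta\PP(N_\theta|_{C_0})$ the weight function of $\tilde W$
is $\tau\cdot w$, where $w$ is, on each fibre, the weight function of the
linear model.

The strict transforms of the $D_j\supset B$ meet each $\PP(N_\theta)$ in
projective subbundles, and their intersections are again projective
subbundles. Expanding as in \eqref{e:elem}, we get
$w=\sum_kd_k\one_{\PP(V_k)}$ for constants $d_k$ and subbundles $V_k$ of the
$N_\theta|_{C_0}$. Apply Lemma~\ref{l:rel}(i) over each smooth substack
occurring in $\tau$. This gives
\[
\int\tau w=\Bigl(\int_{C_0}\tau\Bigr)\cdot
\sum_kd_k\,(1+t+\dots+t^{\operatorname{rk}V_k-1}).
\]
In a single fibre each $\PP(V_k)$ is a coordinate subspace, and
\[
1+t+\dots+t^{\operatorname{rk}V_k-1}=\sum_{O_J\subset\PP(V_k)}(t-1)^{|J|-1}.
\]
So the last factor is $\sum_J(t-1)^{|J|-1}w(O_J)$. By Lemma~\ref{l:local} and
\eqref{e:down} we conclude that $\int\tau w=\int_{C_0}\wt$.
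\end{proof}

\subsection{Invariance under root constructions}

Let $W'\to W$ be the $r$-th root stack along $D_1$. Give the reduced inverse
image of $D_1$ the weight $ra_1$, and keep the other weights. The resulting
pair $(W',D')$ is again crepant over $(W,D)$.

\begin{proposition}\label{p:root}
$\mathscr E(W',D')=\mathscr E(W,D)$.
\end{proposition}

\begin{proof}
Fix a component $Y$ of $IW$, and let $C\subset Y$ be the inverse image of
$D_1$. If $\theta_1\ne0$, then $C=Y$. If $\theta_1=0$, then $C$ is a smooth
divisor, and $IW'$ contains the $r$-th root stack of $Y$ along $C$.

The part of $\wt$ away from $C$ is a linear combination of functions
$\one_Z-\one_{Z\cap C}$, with $Z$ a closed stratum transverse to $C$.
Upstairs, $Z$ is replaced by its root stack and $Z\cap C$ by a $\mu_r$-gerbe.
By Lemma~\ref{l:rel}(iii) the integral is unchanged.

Over $C$, a lift of $g$ is the choice of an $r$-th root of its eigenvalue on
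$\OO(D_1)$. So the reduced inverse image of $C$ in $IW'$ is a disjoint union
of $r$ gerbes over $C$, indexed by the $\theta'\in\Q/\Z$ with
$r\theta'=\theta_1$. On the gerbe indexed by $\theta'$, the factor
$s(\theta_1,a_1)$ of \eqref{e:wt} is replaced by $s(\theta',ra_1)$, and the
other factors are the same. Substituting $u=ru'$ in \eqref{e:s} gives
\[
\sum_{r\theta'=\theta_1}s(\theta',ra_1)=s(\theta_1,a_1).
\]
A second application of Lemma~\ref{l:rel}(iii) finishes the proof.
\end{proof}

\section{Factorization analysis}

We use three known theorems, in the following forms. Disconnected centers are
blown up one component at a time. The blow-up of a smooth divisor is allowed,
and adds that divisor to $D$.

\begin{enumerate}
\item[(A)] \emph{Destackification} \cite{Be,BR}. Let $X$ be an orbifold.
There is a sequence of admissible blow-ups and root constructions, starting
from $(X,\emptyset)$ and ending with a pair $(X_1,G)$, such that
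$W:=|X_1|$ is a projective manifold, the image $D$ of $G$ has simple normal
crossings, and $X_1$ is obtained from $W$ by root constructions along the
components of $D$.

\item[(B)] \emph{Principalization} (Hironaka; see \cite[Chapter~3]{Ko}). Let
$D$ be a simple normal crossing divisor on a projective manifold, and let $I$
be a nonzero ideal sheaf. After a sequence of admissible blow-ups with centers
over the zero set of $I$, the ideal $I$ becomes the ideal of a divisor
supported on the new $D$.

\item[(C)] \emph{Weak factorization} \cite[Theorem~0.3.1]{AKMW}. Let $V$ and
$V'$ be projective manifolds containing a common dense open set $U$, whose
complements are simple normal crossing divisors. Then they are joined by a
chain $V=V_0,\dots,V_l=V'$ of projective manifolds containing $U$. Each
$V_i\setminus U$ is a simple normal crossing divisor, consecutive pairs
$(V_i,V_i\setminus U)$ differ by an admissible blow-up with center disjoint
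from $U$, and for each $i$ one of the maps $V_i\dashrightarrow V$,
$V_i\dashrightarrow V'$ is a morphism.
\end{enumerate}

The last clause of (C) is the one that lets us carry $L$ along the chain.

\begin{proof}[Proof of Theorems~\ref{t:main} and \ref{t:module}]
It suffices to prove Theorem~\ref{t:module}.

Gorenstein quotient singularities are canonical. Hence on a common resolution
the relative canonical divisors over $|X|$ and over $|X'|$ are effective. They
are linearly equivalent by hypothesis. An effective exceptional divisor is the
only member of its linear system, so they are equal. Consequently every prime
divisor on every model has the same log discrepancy over $|X|$ as over $|X'|$.

Pullback under a birational morphism of projective manifolds is fully
faithful on line bundles. So the given isomorphism identifies the pullbacks of
$L$ and $L'$ on every smooth model $V$ dominating both $|X|$ and $|X'|$,
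compatibly with the morphisms between such models. It also identifies the two
rings \eqref{e:R}. For a manifold $Z$ mapping to such a $V$, the $R$-module
$\Hd(Z)$ is thus the same whether we take $S=|X|$ or $S=|X'|$.

Apply (A) to $X$. If a component of $G$ has weight $a$ and root order $r$
over $W$, give its image in $D$ the weight $a/r$. By \eqref{e:start} and
Propositions~\ref{p:blow} and~\ref{p:root},
\[
e\bigl(\Horb(X,L)\bigr)=\mathscr E(X_1,G)=\mathscr E(W,D).
\]
All the operations are crepant, so the log canonical divisor of $(W,D)$ is
the pullback of $K_{|X|}$. In other words, the weights are the log
discrepancies over $|X|$. Construct $(W',D')$ from $X'$ in the same way.

Choose a dense open set $U\subset W\setminus D$ which is mapped isomorphically
onto an open subset of $W'\setminus D'$. Apply (B) to the product of the
ideal of $W\setminus U$ and the base ideal of $W\dashrightarrow W'$. We obtain
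a weighted pair $(V,V\setminus U)$ such that $V$ dominates both $W$ and $W'$.
By Proposition~\ref{p:blow},
\[
\mathscr E(W,D)=\mathscr E(V,V\setminus U).
\]
Symmetrically we obtain $(V',V'\setminus U)$ from $(W',D')$.

Now apply (C). Every $V_i$ dominates both $|X|$ and $|X'|$. Weight the
components of $V_i\setminus U$ by their common log discrepancies. These are
the given weights at the two ends, and each step of the chain is an admissible
blow-up of weighted pairs. Proposition~\ref{p:blow} gives
$\mathscr E(V,V\setminus U)=\mathscr E(V',V'\setminus U)$. Hence
\[
e\bigl(\Horb(X,L)\bigr)=e\bigl(\Horb(X',L')\bigr).
\]
This holds for every function $e$ of Lemma~\ref{l:KS}, so the two modules are
isomorphic. For manifolds, Lemma~\ref{l:isom} in the appendix turns any
isomorphism into one which preserves the pairing.
\end{proof}

\section{The graph correspondence}

\subsection{Canonical isomorphisms}

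In this section $X$ and $X'$ are manifolds. Put $\F=\phi'_*\phi^*$ and
$\F'=\phi_*\phi'^*$. These maps are adjoint to each other. By \eqref{e:split}
they do not depend on the common resolution $W$.

We saw above that $K_{W/X}=K_{W/X'}$. The supports of these divisors are the
exceptional loci, so $\phi$ and $\phi'$ have the same exceptional divisors.
From now on let $U$ be the largest open set on which $f$ is an isomorphism
onto its image. Its complement has codimension at least two both in $X$ and
in $X'$.

\begin{proof}[Proof of Theorem~\ref{t:graph}]
By (B) we may take $\phi'$ to be a composition of blow-ups
\[
W=W_l\to\dots\to W_0=X'
\]
in smooth centers of codimension at least two, lying over $X'\setminus U$,
such that all exceptional prime divisors are smooth at every stage.

We claim that a class $\beta\in\Hd(W)$ which restricts to zero on every
exceptional prime divisor lies in $\phi'^*\Hd(X')$. By \eqref{e:MV} for the
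last blow-up, $\beta$ is the pullback of a class $\beta_1\in\Hd(W_{l-1})$. Let
$E$ be an exceptional prime divisor of $W_{l-1}$. The pullback of
$\beta_1|_E$ to the strict transform of $E$ vanishes, so $\beta_1|_E=0$ by
\eqref{e:split}. The claim follows by induction on $l$.

Let $\alpha\in H^q(X,\Omega^p_X\otimes L^m)$, with $p\ge n-1$ or $q\ge n-1$.
Let $E\subset W$ be an exceptional prime divisor and put $Z=\phi(E)$, so that
$\dim Z\le n-2$. If $p\ge n-1$, then local $p$-forms on $X$ pull back to zero
on $E$. If $q\ge n-1$, then the pullback to $E$ factors through
\[
H^q\bigl(Z,(\Omega_X^p\otimes L^m)|_Z\bigr)=0.
\]
In both cases $(\phi^*\alpha)|_E=0$. By the claim and \eqref{e:split},
\begin{equation}\label{e:match}
\phi^*\alpha=\phi'^*\F\alpha.
\end{equation}
Applying $\phi_*$ gives $\F'\F\alpha=\alpha$. By symmetry $\F\F'=1$ in the
same degrees. Taking adjoints gives the cases $p\le1$ and $q\le1$.

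For the last assertions take $L=\omega_X$ and $m=-1$. The tangent bundle
corresponds to $p=n-1$. If $a+q\le3$, then $a\le1$ or $q\le1$, so all the
summands of $\HH^k(X)$ with $k\le3$ are covered.
\end{proof}

\subsection{First order deformations}

\begin{corollary}\label{c:def}
Let $f:X\dashrightarrow X'$ be a $K$-equivalence of projective manifolds. For
every first order deformation of $X$ there is a first order deformation of
$X'$, unique up to isomorphism, such that $f|_U$ extends to an isomorphism of
the induced deformations of $U$. This gives a bijection between the first
order deformations of $X$ and those of $X'$.
\end{corollary}

\begin{proof}
Let $\xi\in H^1(X,T_X)$ be the Kodaira--Spencer class. Restricting
\eqref{e:match} to $U$ shows that $(\F\xi)|_U=\xi|_U$, which gives existence.
Since $X'\setminus U$ has codimension at least two, the local cohomology
$H^1_{X'\setminus U}(X',T_{X'})$ vanishes. So
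$H^1(X',T_{X'})\to H^1(U,T_U)$ is injective, which gives uniqueness. The map
$\xi\mapsto\F\xi$ is bijective by Theorem~\ref{t:graph}.
\end{proof}

\section{Explicit formulae for crepant resolutions}

Let a finite group $G$ act faithfully on a projective manifold $M$ of
dimension $n$, with all stabilizers acting on the tangent spaces with
determinant one. For $g\in G$ and a component $F$ of the fixed locus $M^g$,
let $N_F$ be the normal bundle. Let $\iota$ and $\iota'$ be the ages of $g$
and $g^{-1}$ along $F$, so that $\iota+\iota'=\operatorname{codim}F$.

\begin{corollary}\label{c:mckay}
For every projective crepant resolution $X\to M/G$, the group
$H^q(X,\Lambda^aT_X\otimes\omega_X^m)$ is isomorphic to
\[
\Bigl(\bigoplus_{g\in G}\ \bigoplus_{F\subset M^g}
H^{q-\iota}\bigl(F,\Lambda^{a-\iota'}T_F\otimes\det N_F\otimes\omega_M^m
\bigr)\Bigr)^G.
\]
In particular $\HH^k(X)\cong\HH^k([M/G])$ for all $k$.
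\end{corollary}

\begin{proof}
The manifold $X$ is $K$-equivalent to the Gorenstein orbifold $[M/G]$. Apply
Theorem~\ref{t:module} to the canonical bundles, in degree $(n-a,q,m-1)$.
Since $\omega_F=\omega_M|_F\otimes\det N_F$ and $\dim F=n-\iota-\iota'$, we
have
\[
\Omega_F^{n-a-\iota}\otimes\omega_M^{m-1}\cong
\Lambda^{a-\iota'}T_F\otimes\det N_F\otimes\omega_M^m.
\]
This proves the formula. For $m=0$ its sum over $a+q=k$ is
\[
\Bigl(\bigoplus_{g,F}\ \bigoplus_{i+j=k-\operatorname{codim}F}
H^j(F,\Lambda^iT_F\otimes\det N_F)\Bigr)^G,
\]
which is $\HH^k([M/G])$ by the orbifold Hochschild--Kostant--Rosenberg
theorem \cite{ACH}.
\end{proof}

For $n\le3$ the last assertion also follows from the derived McKay
correspondence \cite{BKR}.

\begin{example}
Let $G=\mu_3$ act on $M=\PP^2$ with weights $(0,1,2)$. The quotient is a cubic
surface with three $A_2$ points, and $X$ is its minimal resolution. The
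identity element contributes $2$ to $h^0(T_X)$ and $4$ to
$h^0(\Lambda^2T_X)$. Each of the other two elements has three fixed points,
with $\iota=\iota'=1$. Hence $h^1(T_X)=6$ and $h^2(T_X)=0$. This agrees with
the Riemann--Roch formula $\chi(T_X)=2K_X^2-10=-4$.
\end{example}

\section{Appendix: Cancellation for graded modules}

\subsection{Multiplicities of indecomposable summands}

\begin{proof}[Proof of Lemma~\ref{l:KS}]
Form the small category whose objects are the elements of
$\Q\times\Q\times\Z$, and whose morphisms from $d$ to $d'$ are the elements of
$R$ of degree $d'-d$. An admissible module is a functor from this category to
finite dimensional vector spaces. Its subfunctors are its graded submodules,
and natural transformations between such functors are module homomorphisms.

By \cite[Theorem~1.1]{BC}, a functor from a small category to finite
dimensional vector spaces is a direct sum of indecomposable functors with
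local endomorphism rings. By the Krull--Schmidt--Azumaya theorem, the
multiplicity $[M:P]$ of an indecomposable $P$ in $M$ is therefore well
defined. These multiplicities are additive in $M$, and they determine $M$ up
to isomorphism. They are finite, because $P$ has a nonzero graded piece and
the corresponding piece of $M$ is finite dimensional.

For each indecomposable admissible module $P$ put
\[
e_P(M):=\sum_{u\in\Q}\,[M:P\langle u\rangle]\;t^u.
\]
The sum is finite, since only finitely many pairs $(p,q)$ occur in $M$. The
functions $e_P$ satisfy \eqref{e:add}. The constant term of $e_P(M)$ is
$[M:P]$, so together they determine $M$.
\end{proof}

\subsection{Compatibility with the pairing}

\begin{lemma}\label{l:isom}
Let $X$ and $X'$ be manifolds as in Theorem~\ref{t:module}. If there is an
isomorphism of graded $R$-modules $\Psi:\Hd(X)\to\Hd(X')$, then there is one
which preserves the Serre pairing.
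\end{lemma}

\begin{proof}
Define a degree preserving automorphism $A$ of $\Hd(X)$ by
\[
(A\alpha,\beta)_X=(\Psi\alpha,\Psi\beta)_{X'}.
\]
Both pairings are graded symmetric, so $A$ is self-adjoint. For both of them
$(r\alpha,\beta)=\pm(\alpha,r\beta)$ for homogeneous $r\in R$, with the same
Koszul sign. Hence $A$ is $R$-linear.

For each $\lambda\in\C^*$ fix a branch of $z^{-1/2}$ near $\lambda$. On the
generalized $\lambda$-eigenspace of each graded piece, define $A^{-1/2}$ by
the Taylor series of this branch. On any finite sum of graded pieces,
$A^{-1/2}$ is a single polynomial in $A$. It is therefore $R$-linear and
self-adjoint, and it commutes with $A$. It follows that
\[
(\Psi A^{-1/2}\alpha,\Psi A^{-1/2}\beta)_{X'}
=(AA^{-1/2}\alpha,A^{-1/2}\beta)_X=(\alpha,\beta)_X.
\]
Thus $\Psi A^{-1/2}$ is the required isomorphism.
\end{proof}

\end{document}
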